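\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newenvironment{varthm}[1]{\par\medskip\noindent{\bf #1.\hskip.5em}\itshape\ignorespaces}{\par\medskip}

\newcommand{\Nguyen}{Nguy$\tilde{\hat{\text{e}}}$n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
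\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Coble duality in every genus]{Octonions, rank-3 bundles, and the Coble duality on a hyperelliptic curve of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
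For a curve $C$ of genus two, the moduli space $\SU_C(3)$ is a double cover of $|3\Theta|$, and Ortega and \Nguyen{} proved that its branch sextic is dual to the Coble cubic. We extend this duality to every hyperelliptic curve of genus $g\geq 2$. The cubic is replaced by a variety $\cX\subset|3\Theta|^*$ of dimension $5g-3$, birational to a moduli space of bundles of octonion algebras on $\PP^1$. A general point of $\cX$ cuts $\SU_C(3)$ in a divisor with nodes in codimension~8, and the nodes span exactly the space of hyperplanes tangent to $\cX$ at that point. For $g\geq3$ the same holds with the two varieties exchanged. For $g=2$ we recover the Coble duality and obtain a modular interpretation of the Coble cubic. We also show that these nodal divisors do not deform with the curve in any non-hyperelliptic direction.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq2$, and let $\Theta$ be the theta divisor of $J^{g-1}=\Pic^{g-1}(C)$. The variety $J^{g-1}$ is embedded in $|3\Theta|^*$, while the moduli space $\SU_C(3)$ of semi-stable rank-3 bundles with trivial determinant has a theta map $\Phi_3$ to $|3\Theta|$. In genus two these two pictures are tied together by a projective duality. The map $\Phi_3$ is then a double cover of $\PP^8$, and its branch sextic $\mathcal C_6$ is dual to the Coble cubic $\mathcal C_3$, the cubic singular along $J^1$. This was conjectured by Dolgachev and proved by Ortega \cite{Ort05} and by \Nguyen{} \cite{Ngu07}. Rains and Sam extended it to characteristic different from~2 \cite{RS}. Benedetti, Manivel and Tanturri described both hypersurfaces as degeneracy loci of a trivector \cite{BMT21}, and a related duality for Kummer fourfolds was found in \cite{ABGR}. All of these results concern genus two.

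Here we remove the restriction on the genus. Let $C$ be any hyperelliptic curve $y^2=f(x)$. In the description of Jacobi and Mumford \cite{Mum84}, a general point of the Jacobian is a traceless $2\times2$ polynomial matrix $a(x)$ with $a(x)^2=f(x)$, up to conjugation. We replace traceless matrices by the imaginary octonions $\Oc_0$. This leads to a moduli stack $\fX$ which has
\[
\{\,a(x)\in\Oc_0[x] \,:\, \deg a\leq g+1,\ a(x)^2=f(x)\,\}/G_2
\]
as a dense open subset, and to a theta map $\Psi:\fX\dashrightarrow|3\Theta|^*$. Let $\cX$ and $\cM$ be the closures of the images of $\Psi$ and $\Phi_3$.

If $p$ is a smooth point of a projective variety $X$, we write $N_pX$ for the linear space of hyperplanes tangent to $X$ at $p$. We say that a divisor \emph{has nodes along} a subvariety $Z$ of codimension $k$ if, near a general point of each component of $Z$, there are local coordinates on the ambient variety in which $Z$ is $z_1=\dots=z_k=0$ and the divisor is $z_1^2+\dots+z_k^2=0$. Our main result is the following.

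\begin{varthm}{Theorem \ref{thm:duality}}
Let $C$ be a hyperelliptic curve of genus $g\geq2$.
\begin{enumerate}[\rm(i)]
\item The map $\Psi$ is birational onto $\cX$, which has dimension $5g-3$ and contains $J^{g-1}$.
\item For general $\xi\in\cX$, the divisor cut on $\SU_C(3)$ by the hyperplane $\xi$ has nodes along a non-empty subvariety $Z_\xi$ of codimension $8$, and $\Phi_3(Z_\xi)$ spans $N_\xi\cX$.
\item If $g\geq3$, then for general $E\in\SU_C(3)$, the divisor cut on $\cX$ by the hyperplane $\Phi_3(E)$ has nodes along a non-empty subvariety $Z_E$ of codimension $8$, and $Z_E$ spans $N_{\Phi_3(E)}\cM$.
\end{enumerate}
The $Z_\xi$ and the $Z_E$ are the fibers of a single correspondence $Z\subset\cX\times\SU_C(3)$.
\end{varthm}

For two dual hypersurfaces, a point of one is a hyperplane touching the other, and the point of contact is the tangent hyperplane to the first. The theorem is the same statement, with the point of contact replaced by the span of a contact locus. In genus two $\SU_C(3)$ has dimension $8$, and we recover the theorem of Ortega and \Nguyen, which is not used in the proof.

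\begin{varthm}{Corollary \ref{cor:genus2}}
If $g=2$, then $\cX$ is the Coble cubic, and it is dual to $\mathcal C_6$.
\end{varthm}

Each of $\cX$ and $\cM$ is a maximal family of hyperplanes having this kind of contact with the other (Corollary \ref{cor:maximal}). One might hope for two stronger statements: that the duality extends by deformation to all curves, and that $\cX$ contains every divisor which is singular in codimension $8$. The second is false at least for $g\geq6$ (Proposition \ref{prop:secant}), and the first already fails to first order.

\begin{varthm}{Theorem \ref{thm:rigid}}
Let $g\geq3$ and let $\xi\in\cX$ be general. If the divisor defined by $\xi$ extends over a first-order deformation of $C$ and keeps its nodes along $Z_\xi$, then that deformation is hyperelliptic.
\end{varthm}

The proof combines an octonion bundle and a rank-3 bundle on $C$ into an $E_6$-bundle on $\PP^1$. The non-trivial $E_6$-bundles form a divisor with nodes in codimension $8$, and $Z$ comes from these nodes. The main work is to identify the conormal variety of the resulting divisor with a space of Higgs bundles on $C$.

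Several ideas are borrowed. Pauly read the self-duality of the Coble quartic off the jumping locus of a theta divisor \cite{Pau02}. Belkale \cite{Bel09} and Boysal and Pauly \cite{BP10} pulled back the theta divisor of an exceptional group to obtain strange dualities. Spaces of Higgs fields with values in a Hamiltonian variety were introduced by Gaiotto \cite{Gai16}; see also \cite{Hit21}. The minimal orbit of $E_6$ was studied as an $\SL_3^3$-variety in \cite{GNT10,MT12,BFN19,Ara18}. This is our local model away from the Weierstra\ss{} points, and we shall need its degeneration at those points. Spectral curves with an involution appear in \cite{Zel16}.

\section{Preliminaries: Notations and Known Results}

\subsection{Rank-3 bundles and the theta map}

We work over $\CC$. Let $\pi:C\to\PP^1$ be the double cover $y^2=f(x)$, where $f\in H^0(\OO(2g+2))$ has simple zeros, and let $h$ be the hyperelliptic involution. We put $\cB=\pi_*\OO_C=\OO\oplus\OO(-g-1)y$ and $\omega=\omega_{\PP^1}$. We identify $\omega_C$ with $\pi^*\OO(g-1)$ by means of $dx/y$. The group of 3-torsion points of $J=\Jac C$ is denoted by $J_3$.

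The stack $\fM$ of $\SL_3$-bundles on $C$ is smooth and irreducible of dimension $8g-8$, and its non-stable locus has codimension $2g-2$. Its Picard group is freely generated by the determinant bundle $\cL$ \cite{LS97}, so every member of $|\cL|$ is reduced and irreducible. By \cite{BNR89} we have $|\cL|=|3\Theta|^*$, and $\Phi_3$ is the rational map defined by $|\cL|$. We write $\Delta_\xi$ for the divisor corresponding to $\xi\in|3\Theta|^*$. For $L\in J^{g-1}\subset|3\Theta|^*$ it is
\[
\Delta_L=\{E \,:\, h^0(C,E\otimes L)>0\}.
\]

\subsection{Spectral curves coming from the line}

A cotangent vector to $\fM$ at $E$ is a Higgs field $\phi\in H^0(\End_0E\otimes\omega_C)$. Its characteristic polynomial $t^3+q_2t+q_3$ defines a point $q$ of $H^0(\omega_C^2)\oplus H^0(\omega_C^3)$. Consider the subspace
\[
\WW=H^0(\PP^1,\OO(2g-2))\oplus H^0(\PP^1,\OO(3g-3)),\qquad \dim\WW=5g-3.
\]
Its two summands have codimensions $g-2$ and $2g-3$. For $q\in\WW$, the equation $t^3+q_2t+q_3=0$ defines a triple cover $T=T_q$ of $\PP^1$ of arithmetic genus $3g-5$. The spectral curve is $p:S=T\times_{\PP^1}C\to C$, and we again write $h$ for the involution of $S$ over $T$. Both curves are smooth for general $q$.

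A matrix is \emph{regular} if it has a cyclic vector. Let $\cQ$ be the stack of pairs $(E,\phi)$ such that $\phi$ is regular at every point and $q\in\WW$. The fiber $\cQ_q$ consists of the line bundles $M$ on $S$ with a trivialization of $\det p_*M$, through $E=p_*M$ \cite{BNR89}. In speaking of $\cQ_q$ as a variety, we disregard the scalar automorphisms $\mu_3$.

\begin{lem}\label{lem:Q}
\begin{enumerate}[\rm(i)]
\item The stack $\cQ$ is smooth over $\WW$ and irreducible of dimension $13g-11$. For $q$ outside a subset of codimension at least $2$, the curve $T_q$ is integral and $\cQ_q$ is irreducible.
\item If $S$ is smooth, the locus in $\cQ_q$ where $E$ is not stable has codimension at least $2$.
\item For general $E$, the cone $\overline{\cQ}_E=\{\phi\in T^*_E\fM \,:\, q\in\WW\}$ is a normal complete intersection of $g-2$ quadrics and $2g-3$ cubics. Its open subset $\cQ_E$ is smooth, with complement of codimension at least $2$.
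\end{enumerate}
\end{lem}

\begin{proof}
(i) The Hitchin map is smooth on the regular locus \cite[\S4.3]{Ngo10}. Reducible polynomials depend on $3g-1\leq5g-5$ parameters. If $T$ is integral then so is $S$. In that case $\cQ_q$ is connected unless the normalization of $S$ is a cyclic \'etale cover of $C$ \cite[Theorem 1.1]{HP12}. There are finitely many such covers, and each has a $(2g-2)$-dimensional space of 1-forms of trace zero. This proves the second assertion, and the first follows.

(ii) If $E$ is not stable, then $E$ or $E^*$ has a quotient line bundle $L$ of degree $\leq0$. The two cases are symmetric. In the first, duality for $p$ gives $M=p^*(L\otimes\omega_C^2)(-\Gamma)$ with $\Gamma$ effective. As $\deg M=6g-6$, we get $\deg\Gamma\leq6g-6$. The determinant condition leaves finitely many $L$ for each $\Gamma$, and $6g-6\leq\dim\cQ_q-2$.

(iii) All fibers of the Hitchin map have dimension $8g-8$ \cite{Fal93}. Non-regular fields do not occur if $S$ is smooth, and they are nowhere dense in the fiber if $S$ is integral \cite{AIK77}. By (i), the non-regular pairs with $q\in\WW$ therefore have dimension at most $13g-13$. For general $E$ it follows that $\overline\cQ_E\setminus\cQ_E$ has dimension at most $5g-5$, while $\cQ_E$ is smooth of dimension $5g-3$. Serre's criterion gives normality.
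\end{proof}

For general $q$, the fiber $\cQ_q$ is a torsor under the Prym variety $P=\ker(\Jac S\to J)$. The bundle $\cL$ induces on $P$ the restriction of the principal polarization of $\Jac S$. The corresponding isogeny $\lambda:P\to\hat P$ has kernel $P\cap p^*J=J_3$. Put $P^\pm=(1\pm h)P$. These subvarieties are orthogonal for $\lambda$. We have $P^+=\Jac T$, on which $\lambda$ induces twice the principal polarization, and $\dim P^-=5g-3$.

\begin{lem}\label{lem:prym}
We have $J_3\subset P^-$, and $P^+\cap P^-$ contains a point of order $2$. As $q$ varies, the monodromy acts irreducibly on $H^1(P^+,\CC)$ and on $H^1(P^-,\CC)$.
\end{lem}

\begin{proof}
Since $h=-1$ on $J$, each $\eta\in J_3$ equals $(1-h)(2\eta)$. The group $P^+\cap P^-$ is killed by $2$. If it were trivial, $P$ would be a polarized product, and $\ker\lambda$ would contain the 2-torsion of $P^+$.

For the last assertion we use Lefschetz's irreducibility theorem with coefficients (\cite{Bry86}, \cite[Chapter IV]{KW01}). It says that if $\mathbb L$ is a rank-one local system of finite order on a dense open subset of a projective surface $Y$, then $IH^1(Y\cap H,\mathbb L)/IH^1(Y,\mathbb L)$ is zero or irreducible under the monodromy of the general hyperplane $H$. Take for $Y$ the cone obtained by adding a point to the total space of $\OO(g-1)$, embedded by cubics. Up to translations of $t$, its general hyperplane sections are the curves $T_q$. The trivial local system gives $H^1(T)=H^1(P^+)$. The one defined by $\sqrt f$ gives $H^1(S)^-/H^1(C)=H^1(P^-)$.
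\end{proof}

\subsection{Octonions and the group $E_6$}\label{sec:E6}

We refer to \cite{SV00,BS03} for the following. Let $\Oc=\CC\oplus\Oc_0$ be the complex octonions, with automorphism group $G_2$, and let $\langle o,o'\rangle$ be the scalar part of $oo'$. The map $a\mapsto a^2=\langle a,a\rangle$ from $\Oc_0\setminus0$ to $\CC$ is smooth, and its fibers are $G_2$-orbits. The stabilizer $H_a$ is $\SL_3$ if $a^2\neq0$. If $a^2=0$ it is $\SL_2\ltimes U_5$ with $U_5$ unipotent, and the center $\fz$ of the Lie algebra of $U_5$ is the standard representation of $\SL_2$.

The simply connected group $E_6$ acts on the space $\Herm_3(\Oc)$ of Hermitian matrices, and
\[
\fe_6=\fg_2\oplus(\fsl_3\otimes\Oc).
\]
Here $\fg_2$ acts on the entries, and a traceless matrix $X$ acts by $Y\mapsto XY+Y\bar X^t$. For $o,o'\in\Oc_0$,
\begin{equation}\label{eq:bracket}
[X\otimes o,X'\otimes o']=(XX')_0\otimes oo'-(X'X)_0\otimes o'o+\tr(XX')\,d(o\wedge o'),
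\end{equation}
where $(\ )_0$ is the traceless part and $d:\bigwedge^2\Oc_0\to\fg_2$ is an equivariant surjection. The two summands of $\fe_6$ are orthogonal for the invariant form, which is $\tr(XX')\langle o,o'\rangle$ on the second.

For $a\in\Oc_0\setminus0$, let $B_a=\CC\oplus\CC a$. Any two octonions generate an associative algebra, so $Y\mapsto bY\bar b^t$ makes sense for $b\in\SL_3(B_a)$. This defines a homomorphism $\SL_3(B_a)\to E_6$ whose image commutes with $H_a$. If $a^2\neq0$, then $H_a\times\SL_3(B_a)=\SL(F_1)\times\SL(F_2)\times\SL(F_3)$ maps onto the usual subgroup $\SL_3^3/\mu_3$. In particular the center of $H_a$ lies in the image of $\SL_3(B_a)$, and
\begin{equation}\label{eq:333}
\begin{split}
\Oc_0&=\CC a\oplus F_1\oplus F_1^*,\\
\fe_6&=\fsl_3^{\oplus3}\oplus(F_1\otimes F_2\otimes F_3^*)\oplus(F_1^*\otimes F_2^*\otimes F_3).
\end{split}
\end{equation}

We write $\Omega\subset\fe_6\cong\fe_6^*$ for the orbit of the root vectors. It is a symplectic variety of dimension $22$. The stabilizer of a point is $\SL_6\ltimes U_{21}$, where the unipotent group $U_{21}$ has graded pieces $\bigwedge^3\CC^6$ and $\CC$.

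\subsection{Principal bundles on the line}

Let $G$ be simple and simply connected. Every $G$-bundle on $\PP^1$ is induced from $\OO(1)$ by a cocharacter. The non-trivial ones form an irreducible divisor $\Theta_G$ in the smooth stack $\Bun_G$, and we denote its equation by $\vartheta$. A homomorphism of Dynkin index $k$ pulls $\vartheta$ back to $\vartheta^k$. For an $\SL_n$-bundle $R$, the section $\vartheta$ is the determinant of the cohomology of $R(-1)$. See \cite{LS97,Fal03}.

A general point $\cE$ of $\Theta_G$ corresponds to the coroot of a long root, and we say that $\cE$ has \emph{type I}. The cotangent space $H^0(\ad\cE\otimes\omega)$ is then a line, spanned by $d\vartheta$.

For $G=E_6$, we say that $\cE$ has \emph{type II} if its cocharacter is a sum of two orthogonal coroots. Then $\ad\cE$ has eight summands $\OO(-2)$ and none of lower degree. So $H^1(\ad\cE)=\CC^8$ is the base of a versal family. This family is equivariant under $\mathrm{Spin}_8$, acting by a vector representation, and under homotheties. Hence $\vartheta=\frac12\,z\cdot z$ in suitable linear coordinates $z$ on $\CC^8$.

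Let $\Lambda_0$ be the stack of pairs $(\cE,n)$, where $\cE$ is an $E_6$-bundle on $\PP^1$ and $n\in H^0(\ad\cE\otimes\omega)$ takes all its values in $\Omega$.

\begin{lem}\label{lem:tau}
On $\Lambda_0$ we have $d\vartheta=\tau n$ for a section $\tau$ of $\OO(\Theta_{E_6})$. The locus $\tau\neq0$ consists of all pairs with $\cE$ of type I and $n\neq0$. Over the versal family of a bundle of type II, the stack $\Lambda_0$ is an open subscheme of
\[
\{(z,n)=(\tau n,n) \,:\, \tau\in\CC,\ n\in\CC^8\setminus0,\ n\cdot n=0\}\subset T^*\CC^8 .
\]
\end{lem}

\begin{proof}
The section $n$ is a reduction of $\cE$ to $\SL_6\ltimes U_{21}$, twisted by $\OO(1)$ through a coroot. So $\Lambda_0$ is smooth over $\Bun_{\SL_6}$. Let $R$ be the $\SL_6$-bundle of $(\cE,n)$. The unipotent radical has graded pieces $(\bigwedge^3R)(1)$ and $\OO(2)$, and these have no $H^1$ if $R$ is trivial or of type I. In these two cases $\cE$ comes from the Levi subgroup, so it has type I or II respectively. Conversely, if $\cE$ has type I then every $n\neq0$ takes its values in $\Omega$, and $R$ is trivial.

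On the dense open set where $R$ is trivial, the equation $d\vartheta=\tau n$ defines an invertible $\tau$. Over $\CC^8$, the stack $\Lambda_0$ is a smooth locally closed subscheme of $T^*\CC^8$, in which the non-zero conormal vectors to the smooth part of $z\cdot z=0$ are dense. This gives the last assertion. Thus $\tau$ vanishes at the general points of the divisor where $R$ is non-trivial, and it extends to all of $\Lambda_0$.
\end{proof}

\section{An Octonionic Construction of Theta Divisors}

\subsection{Octonion bundles}

\begin{dfn}
Let $\fX$ be the stack of pairs $\xi=(\cA,a)$, where $\cA=\OO\oplus\cA_0$ is a bundle of octonion algebras on $\PP^1$ and $a\in H^0(\cA_0(g+1))$ satisfies $a^2=f$.
\end{dfn}

Since $f$ has simple zeros, $a$ vanishes nowhere, and $y\mapsto a$ embeds $\cB$ in $\cA$. By Section \ref{sec:E6}, any two such pairs are isomorphic \'etale locally on $\PP^1$. So $\fX$ is the stack of torsors under a smooth affine group scheme $\mathcal H$ with fibers $H_a$. The sheaf $\fh$ of infinitesimal automorphisms of $\xi$ fits in the exact sequence
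\begin{equation}\label{eq:h}
0\to\fh\to\Der\cA\xrightarrow{\ \delta\mapsto\delta a\ }\cA_0(g+1)\xrightarrow{\ \langle\cdot,a\rangle\ }\OO(2g+2)\to0 ,
\end{equation}
and $T^*_\xi\fX=H^0(\fh^*\otimes\omega)$.

\begin{lem}\label{lem:X}
The stack $\fX$ is smooth and irreducible of dimension $5g-3$. For general $\xi$ we have $H^0(\fh)=0$, and if $g\geq3$ then $\fh^*\otimes\omega$ is globally generated.
\end{lem}

\begin{proof}
Torsors on a curve are unobstructed. By \eqref{eq:h}, $\fh$ has rank $8$ and degree $-5(g+1)$, which gives the dimension. Over $\CC(x)$ the group $\mathcal H$ is simply connected and quasi-split, and its torsors are trivial \cite{Ste65}. So any object is obtained from any other by regluing along finitely many punctured discs. The gluing elements are products of unipotent elements $\exp\nu$, since these generate a quasi-split simply connected group over any field. Replacing each $\nu$ by $s\nu$, with $s\in\CC$, connects the two objects.

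Write $\Oc_0=\CC\oplus F\oplus F^*$ and $\fg_2=\fsl(F)\oplus F\oplus F^*$, with $F=\CC^3$. An element $(A,u,u^*)$ of $\fg_2$ kills $w\in F$ exactly when $Aw$, $u\wedge w$ and $u^*(w)$ all vanish. Take
\[
w=(1,x^2,x^{g+1})\in F\otimes H^0(\OO(g+1)).
\]
Its entries have no constant syzygy, and no linear syzygy if $g\geq3$. So no non-zero element of $\fg_2\otimes H^0(\OO(k))$ kills $w$ for $k=0$, nor for $k=1$ if $g\geq3$. This property is open in $\Oc_0\otimes H^0(\OO(g+1))$. Moreover $w^2=0$, and $a\mapsto a^2$ is a submersion at $w$, because $1$ and $x^{g+1}$ generate all forms of degree $2g+2$. Hence the property holds for some $a$ whose square is a small non-zero multiple of $f$. After rescaling $a$, we have a point of $\fX$ with $H^0(\fh)=0$, and with $H^0(\fh(1))=0$ if $g\geq3$.
\end{proof}

\subsection{The theta map of an octonion bundle}\label{sec:Psi}

Let $\xi\in\fX$ and $E\in\fM$. The bundle $E$ is a torsor on $\PP^1$ under $\SL_3(\cB)$, and this group scheme acts on $\Herm_3(\cA)$. Twisting $\Herm_3(\cA)$ by $E$ gives an $E_6$-bundle $\cE(\xi,E)$. We obtain a morphism $\fX\times\fM\to\Bun_{E_6}$, and we write $\vartheta(\xi,E)$ for the pull-back of $\vartheta$.

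\begin{prop}\label{prop:jacobian}
For each $L\in J^{g-1}$ there is a point $\xi_L\in\fX$ such that $\vartheta(\xi_L,\cdot)$ has divisor $\Delta_L$.
\end{prop}

\begin{proof}
Let $\mathbb H=\End(\CC^2)\subset\Oc$ be a quaternion subalgebra. Its stabilizer in $G_2$ is $(\SL_2\times\SL_2')/\pm1$, where the long root subgroup $\SL_2'$ fixes $\mathbb H$ pointwise. The bundle $U=(\pi_*L)(1)$ has trivial determinant. Through the first factor it defines an octonion bundle $\cA\supset\End U\supset\cB$, and this is $\xi_L$.

The centralizer of $\SL_2'$ in $E_6$ is $\SL_3(\mathbb H)=\SL_6$, of Dynkin index $1$. It contains the first factor as the scalar matrices, and it contains $\SL_3(B_a)$ for $a\in\mathbb H$. So $\cE(\xi_L,E)$ is induced from the $\SL_6$-bundle $\pi_*E\otimes_\cB U=\pi_*(E\otimes L)(1)$. Therefore $\vartheta(\xi_L,E)$ is the determinant of the cohomology of $E\otimes L$.
\end{proof}

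Since $\fX$ is connected and $\Pic\fM=\mathbb Z\cL$, it follows that $\vartheta$ is a section of $\cN\boxtimes\cL$ for some line bundle $\cN$ on $\fX$. Taking $E$ trivial shows that $\cN$ is the pull-back of $\OO(\Theta_{G_2})$. The representation $\Oc_0$ has index $2$, and $\cA_0/a^\perp=\OO(g+1)$, so
\begin{equation}\label{eq:N}
\cN^2\cong\det R\Gamma(a^\perp)^{-1}.
\end{equation}

\begin{dfn}
The map $\Psi:\fX\dashrightarrow|\cL|=|3\Theta|^*$ sends $\xi$ to the divisor of $\vartheta(\xi,\cdot)$. The closure of its image is denoted by $\cX$.
\end{dfn}

By Proposition \ref{prop:jacobian}, $\cX$ contains $J^{g-1}$, so it spans $|3\Theta|^*$.

Let $\Lambda=\Lambda_0\times_{\Bun_{E_6}}(\fX\times\fM)$, the stack of triples $(\xi,E,n)$. We regard $n$ as a linear form on $\ad\cE$ with values in $\omega$. Restricting it to $\fh$ and to $\pi_*\End_0E$ gives covectors $\psi\in T^*_\xi\fX$ and $\phi\in T^*_E\fM$. By Lemma \ref{lem:tau}, the partial differentials of $\vartheta$ satisfy
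\begin{equation}\label{eq:key}
d_\xi\vartheta=\tau\psi,\qquad d_E\vartheta=\tau\phi\qquad\text{on }\Lambda .
\end{equation}

The group $J_3$ acts on all of this. Indeed $H^1(\PP^1,\mu_3)=0$, so $\eta\in J_3$ is given by a cocycle of local sections $b$ of $\cB$ with $b^3=b\bar b=1$. The scalar matrix $b$ acts on $\Herm_3(\cA)$ in the same way as the automorphism $o\mapsto bob^{-1}$ of $\cA$, which is central in $\mathcal H$. So $\cE(\xi,E)$ is unchanged if we twist $E$ by $\eta$ and $\xi$ by the inverse cocycle. The resulting action on $\Lambda$ preserves the zero scheme of $\tau$, and it sends $(E,\phi)$ to $(E\otimes\eta,\phi)$.

\subsection{The minimal orbit and its two moment maps}

We now study $\phi$ and $\psi$ at one point of $\PP^1$. Put $\sY=(\Oc_0\setminus0)\times\Omega$, an irreducible variety of dimension $29$. For $(a,n)\in\sY$ write
\[
n=\delta+X_0+X',\qquad\delta\in\fg_2,\quad X_0\in\fsl_3,\quad X'\in\fsl_3\otimes\Oc_0 .
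\]
Then $\psi$ is the restriction of $\delta$ to $\fh_a$. As in duality for $\pi$, we identify $\fsl_3(B_a)$ with its dual by taking the coefficient of $a$ in the trace form. Then
\begin{equation}\label{eq:phi}
\phi=\langle X',a\rangle+aX_0\in\fsl_3(B_a).
\end{equation}
For fixed $a$, these are the moment maps of $H_a$ and $\SL_3(B_a)$ on $\Omega$. We shall use the fact that the rank of a moment map at a point is the dimension of the orbit of that point.

Let $\sR$ be the variety of pairs $(c,\phi)$, where $c\in\CC$ and $\phi\in\fsl_3(\CC[y]/(y^2-c))$ is a regular matrix with $q_2,q_3\in\CC$. The map $(c,q_2,q_3):\sR\to\CC^3$ is smooth, and its fibers are conjugacy classes of dimension $12$. So $\sR$ is smooth and irreducible of dimension $15$. Let $\sY^\reg\subset\sY$ be the open set where $\phi$ is regular, and let $K_\phi$ be the centralizer of $\phi$ in $\SL_3(B_a)$.

\begin{prop}\label{prop:torsor}
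The formula $\mu(a,n)=(a^2,\phi)$ defines a morphism $\mu:\sY^\reg\to\sR$, and $\mu$ is a principal $G_2$-bundle.
\end{prop}

\begin{proof}
\textbf{Step 1: $q_2$ and $q_3$ are scalars.} Fix $a$ with $a^2\neq0$, and let $\ft\subset\fsl_3$ be the diagonal matrices. The centralizer of $\ft\otimes1$ in $\fe_6$ has derived algebra $\fso_8=\fg_2\oplus(\ft\otimes\Oc_0)$. Its minimal orbit $\Omega'\subset\Omega$ has dimension $10$. On $\Omega'$ the map $\phi$ takes values in $\ft$. It is dominant, being the moment map of a two-dimensional torus of $\mathrm{Spin}_8$. A general element of $\ft$ has an $\SL_3(B_a)$-orbit of dimension $12$, so $\SL_3(B_a)\cdot\Omega'$ has dimension $22$ and is dense in $\Omega$. The claim follows for all $(a,n)$ by continuity.

\textbf{Step 2: the most degenerate point.} The non-zero weights of $\Oc_0$ are $\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$, with $\sum\epsilon_i=0$. Choose $o_i$ of weight $\epsilon_i$ with $\langle o_2o_1,o_3\rangle=1$, and let $e=E_{12}+E_{23}\in\fsl_3$. The element $e^2\otimes o_1$ spans a weight space for the maximal torus of $G_2\times\SL_3$, so it is a root vector of $\fe_6$. By \eqref{eq:bracket},
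\[
n_0:=\exp\bigl(\ad(e^t\otimes o_2)\bigr)(e^2\otimes o_1)=e^2\otimes o_1+e\otimes o_2o_1+\delta_0\ \in\ \Omega,
\]
where $\delta_0=d(o_2\wedge o_2o_1)$. The vector $o_2\wedge o_2o_1$ spans the weight space $\epsilon_2-\epsilon_3$ of $\bigwedge^2\Oc_0$. So $\delta_0$ is a root vector of $\fg_2$, and $\delta_0o_3$ is a non-zero multiple of $o_2$. By \eqref{eq:phi}, $\mu(o_3,n_0)=(0,e)$.

The stabilizer of $n_0$ in $\fsl_3(B_{o_3})$ commutes with $e$, so it consists of elements $A+A'\otimes o_3$ with $A,A'\in\CC e+\CC e^2$. The element $A$ commutes with $n_0$. The component of $[A'\otimes o_3,n_0]$ of weight $\epsilon_2$ is $-A'\otimes\delta_0o_3$. So the stabilizer has dimension $2$, the moment map $\phi$ has rank $14$ at $n_0$, and $\mu$ is smooth at $(o_3,n_0)$.

To $(a,n)\in\sY$ attach the octonions $x_1=X'_{13}$, $x_2=\delta a$, $x_3=a$. Let $w_1,\dots,w_8$ be the elements
\[
1,\quad x_1,\quad x_2,\quad x_3,\quad x_1x_2,\quad x_1x_3,\quad x_2x_3,\quad x_1(x_2x_3).
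\]
Let $\sY'\subset\sY^\reg$ be the open set where the $w_i$ form a basis of $\Oc$ and $\mu$ is smooth. It contains $(o_3,n_0)$, and $G_2$ acts freely on it.

\textbf{Step 3: a section.} Let $s\in\CC^*$ act on $\sY$ by composing three operations: multiplication of $a$ by $s$; the element of the torus of $G_2$ on which the $\epsilon_i$ take the values $s^2,s^{-1},s^{-1}$; and conjugation by $\mathrm{diag}(s^{-1},1,s)$. This action fixes $(o_3,n_0)$ and preserves $\sY'$. On the slice
\[
\{(c,\ e-q_2E_{21}-q_3E_{31})\}\cong\CC^3\subset\sR
\]
it has the positive weights $2,2,3$. Since $\mu$ is smooth at the fixed point, it has an equivariant formal section over the slice through that point. The coordinates of this section are homogeneous, hence polynomial. So it is a section over the whole slice, and by equivariance it takes its values in $\sY'$.

\textbf{Step 4: the fibers.} Let $\sY_1$ be the saturation of this section under $G_2$ and the groups $\SL_3(B_a)$. It maps onto $\sR$. At its points $\mu$ is smooth and $G_2$ acts freely. So $\sY_1$ has dimension $14+15$ and is dense in $\sY$, and its $G_2$-orbits are open in the fibers of $\mu$. A general fiber of $\sY_1\to\sR$ is one orbit of the connected group $G_2\times K_\phi$, hence one orbit of $G_2$. Thus every $G_2$-invariant regular function on $\sY$ is the pull-back of a rational function on $\sR$. The latter is regular, because the smooth locus of $\mu$ maps onto $\sR$.

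Apply this to the functions $\langle w_i,w_j\rangle$, $\langle w_iw_j,w_k\rangle$, $\langle\delta w_i,w_j\rangle$ and $\langle(X_0+X')_{kl},w_i\rangle$. Suppose that two points have the same image under $\mu$, and that one of them is in $\sY'$. Then the $w_i$ form a basis at both points. The linear map matching the two bases is an automorphism of $\Oc$ which carries one point to the other. So the fibers of $\mu$ over the slice, and therefore all fibers, are single free orbits along which $\mu$ is smooth.
\end{proof}

For $(a,n)\in\sY^\reg$ and $j\in K_\phi$, there is now a unique $\rho(j)\in H_a$ with $\rho(j)j\,n=n$. This defines a homomorphism $\rho:K_\phi\to H_a$. Let us call $\psi\in\fh_a^*$ \emph{good} if either $a^2\neq0$ and $\psi$ is a regular matrix, or $a^2=0$ and $\psi|_\fz\neq0$. The other elements form a subset of codimension $3$ in the first case and $2$ in the second.

\begin{lem}\label{lem:psi}
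\begin{enumerate}[\rm(i)]
\item If $a^2\neq0$ and $\phi$ has distinct eigenvalues, the weights of the torus $K_\phi$ on $a^\perp\subset\Oc_0$, through $\rho$, are the values of $\bar j/j$ at the six points of $\operatorname{Spec}B_a[\phi]$. Here the bar is the involution of $B_a[\phi]$ which fixes $\phi$ and sends $a$ to $-a$.
\item The map $(a,n)\mapsto(a,\psi)$ is smooth on $\sY^\reg$. Its fiber over a good $\psi$ is non-empty, and is a single orbit of $\SL_3(B_a)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Weights of tori do not vary in connected families, so we may take for $n$ a general point of $\Omega'$. In \eqref{eq:333}, its component in $F_1\otimes F_2\otimes F_3^*$ is $\sum u_i\otimes e_i\otimes e_i^*$, where $(e_i)$ is the standard basis and all $u_i\neq0$. If $j$ is a pair of diagonal matrices $(z,z')$, this forces $\rho(j)u_i=(z'_i/z_i)u_i$.

(ii) The map is smooth because $H_a$ acts freely. For $a^2=1$ and $k=2,3$, the function $\tr\psi^k$ is invariant under $H_a\times\SL_3(B_a)$. By Proposition \ref{prop:torsor} it is a polynomial in $q_2,q_3$, and by homogeneity it is a multiple of $q_k$. The multiple is not zero, since $\psi$ is a submersion. So $q_k$ is the pull-back of a rational function of $(a,\psi)$. By smoothness it is then constant on every fiber, including those with $a^2=0$.

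Fix $a$. The level sets of $(q_2,q_3)$ are orbits of $H_a\times\SL_3(B_a)$ of codimension $2$. By the above they are the preimages of coadjoint orbits of $H_a$. So the stabilizer $H_\psi$ has dimension $2$, and the fiber over $\psi$ is an orbit of $H_\psi\times\SL_3(B_a)$. The kernel of $\rho$ is the stabilizer of $n$, which has dimension $16-14=2$. As $\dim K_\phi=4$, the group $\rho(K_\phi)$ contains the identity component of $H_\psi$. If $a^2\neq0$, then $H_\psi$ is generated by this component and by the center of $H_a$, which also lies in $\rho(K_\phi)$. If $a^2=0$ and $\psi$ is good, then $H_\psi$ is unipotent, hence connected. In both cases $\rho(K_\phi)=H_\psi$, so the fiber is one orbit of $\SL_3(B_a)$.

It remains to see that every good $\psi$ occurs. If $a^2\neq0$, each value of $(q_2,q_3)$ gives a regular $\psi$, so every regular conjugacy class occurs. If $a^2=0$ we may take $a=o_3$. The image of $\psi$ is open, and it is stable under homotheties and under the stabilizer of the line $\CC o_3$ in $G_2$. It contains the restriction of $\delta_0$, which is non-zero only on the root space $\epsilon_3-\epsilon_2$ of $\fz$. The orbit of any good $\psi$ under these operations has this element in its closure, so it lies in the image.
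\end{proof}

\subsection{From Higgs bundles to octonion bundles}

\begin{prop}\label{prop:iso}
The map $(\xi,E,n)\mapsto(E,\phi)$ is an isomorphism onto $\cQ$ from the open substack of $\Lambda$ where $\phi$ is everywhere regular.
\end{prop}

\begin{proof}
Work locally on $\PP^1$, or on its product with a parameter scheme, and trivialize $\OO(1)$ and $E$. Then $(f,\phi)$ is a map to $\sR$, and a triple $(\cA,a,n)$ inducing it is a lift to the stack $[\sY^\reg/G_2]$. By Proposition \ref{prop:torsor} this stack is $\sR$. So local lifts exist and are unique up to unique isomorphism, and they glue.
\end{proof}

From now on we regard $\cQ$ as an open substack of $\Lambda$. We write $\cQ_\xi$ for the fiber of $\cQ\to\fX$.

Let $\cK$ be the sheaf of automorphisms of $(E,\phi)$, viewed on $\PP^1$. It consists of the units of $\OO_S$ of norm one over $C$. Twisting $(E,\phi)$ by a $\cK$-torsor has the effect of twisting $\xi$ by its image under $\rho$. If $T$ is reduced, Lemma \ref{lem:psi}(i) at the generic point shows that the kernel of $\rho$ on local sections is
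\[
\cK^+=\ker(\mathrm{Nm}:\OO_T^*\to\OO_{\PP^1}^*).
\]
In particular, for general $q$, the pair $(\xi,\psi)$ is constant on each $P^+$-orbit in $\cQ_q$.

\begin{prop}\label{prop:fibers}
Let $g\geq3$ and let $\xi$ be general. Then the image of $\psi:\cQ_\xi\to T^*_\xi\fX$ has a complement of codimension at least $2$, and the general fiber is a single orbit of $P^+$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:X}, the evaluation map from $T^*_\xi\fX$ to each fiber of $\fh^*\otimes\omega$ is onto. So the sections which fail to be good somewhere form a subset of codimension at least $2$. For $f(x)\neq0$, the sections such that $\psi(x)$ has a multiple eigenvalue form an irreducible hypersurface. It is a cone whose vertex is the kernel of evaluation at $x$. These kernels are non-zero and vary with $x$. So the sections with a multiple eigenvalue everywhere also have codimension at least $2$.

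Take $\psi$ outside these two subsets. It determines $q$, and $T_q$ is reduced. By Lemma \ref{lem:psi}(ii), pairs $(E,n)$ with $\phi$ regular which induce $\psi$ exist \'etale locally on $\PP^1$, and any two are locally isomorphic. They form a gerbe with band $\cK^+$. We have $H^2(\PP^1,\cK^+)=0$, because $\mathrm{Nm}:\Pic T\to\Pic\PP^1$ is onto and $H^2(T,\mathbb G_m)=0$. So a global pair exists, and the global pairs form one orbit of $H^1(\PP^1,\cK^+)$. For general $(\xi,\psi)$ the point $q$ is general, as $\cQ$ is irreducible, and this group is $\Jac T=P^+$.
\end{proof}

\section{The Duality of the Two Theta Maps}

\subsection{The locus of nodes}

Let $D\subset\cQ$ be the zero scheme of $\tau$. By \eqref{eq:key} it lies over the singular locus of $\vartheta=0$. We do not yet know that $D\neq\cQ$.

\begin{lem}\label{lem:horizontal}
If $T_q$ is integral, then $\cQ_q\not\subset D$. Consequently $D$ is a divisor, and each of its components dominates $\WW$.
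\end{lem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{lem:Q}(i). For the first, we compute near the trivial rank-3 bundle.

Let $\cA$ have type I, so that $\cA_0=\OO(1)^2\oplus\OO^3\oplus\OO(-1)^2$. The generator $\delta$ of $H^0(\Der\cA\otimes\omega)$ maps $\OO(-1)^2$ isomorphically to $\OO(1)^2\otimes\omega$ and kills the other summands. Take $a=a_++a_-$, where $a_-\in H^0(\OO(g))^2$ has no zero and $a_+\in H^0(\OO(g+2))^2$ solves $2\langle a_+,a_-\rangle=f$. This is possible, since $\langle\cdot,a_-\rangle$ maps onto $H^0(\OO(2g+2))$. For the same reason, \eqref{eq:h} shows that $H^1(\fh)\to H^1(\Der\cA)$ is onto. Let $\xi_0=(\cA,a)$. Then $\cE(\xi_0,\OO_C^3)$ has type I, and for $n=\delta$ we have $\psi\neq0$ and $\phi=0$.

Let $E_\beta$ be a versal deformation of $\OO_C^3$, with $\beta$ near $0$ in $\fsl_3\otimes H^1(\OO(-g-1))$. By the implicit function theorem we can solve $\vartheta(\xi_\beta,E_\beta)=0$, with $\xi_\beta$ constant to first order. The bundles $\cE(\xi_\beta,E_\beta)$ have type I. Choose generators $n_\beta$ extending $\delta$, and let $\phi_\beta$ be the corresponding Higgs fields.

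Represent $\beta$ by a $(0,1)$-form. The derivative $\dot n$ in the direction $\beta$ satisfies
\[
\bar\partial\dot n=-[\beta\otimes a,\delta]=\beta\otimes\delta a .
\]
The right side takes values in the acyclic summand $\fsl_3\otimes\OO(1)^2\otimes\omega$. Hence so does $\dot n$, up to a multiple of $\delta$, and $\dot\phi=\langle\dot n,a\rangle$ by \eqref{eq:phi}. This says that $\beta$ is the image of $\dot\phi$ under the connecting map of the Koszul sequence
\[
0\to\OO(-g-1)\xrightarrow{\ \delta a\ }\OO(-1)^2\xrightarrow{\ \langle\cdot,a\rangle\ }\OO(g-1)\to0 .
\]
That map is bijective. So $\beta\mapsto\dot\phi$ is an isomorphism onto $\fsl_3\otimes H^0(\OO(g-1))$.

Now choose a line bundle $M$ on $T_q$ such that $M(-1)$ has no cohomology. Its direct image on $\PP^1$ is trivial, and multiplication by $t$ gives an everywhere regular matrix $m\in\fsl_3\otimes H^0(\OO(g-1))$ with characteristic polynomial $q$. The map $\fsl_3\otimes H^0(\OO(g-1))\to\WW$ is a submersion at $m$. Indeed, its differential comes from a surjection of bundles whose kernel $[m,\fsl_3\otimes\OO]$ is globally generated.

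The Higgs field $\phi_{s\beta}/s$ depends holomorphically on $(s,\beta)$, and it equals $\dot\phi$ at $s=0$. Start from the $\beta$ with $\dot\phi=m$. For small $s\neq0$ we can adjust $\beta$ so that $\phi_{s\beta}/s$ is everywhere regular, with characteristic polynomial $q$. This gives a point of $\cQ_q$ at which $\cE$ has type I, that is, at which $\tau\neq0$.
\end{proof}

\begin{prop}\label{prop:reduced}
The divisor $D$ is reduced, and $J_3$ permutes its components transitively. It is ample on the general fiber $\cQ_q$.
\end{prop}

\begin{proof}
Let $q$ be general, and identify $\cQ_q$ with $P$ by choosing a point. A divisor class $D'$ on $P$ defines a homomorphism $\lambda_{D'}:P\to\hat P$, and we put
\[
\gamma(D')=\lambda^{-1}\lambda_{D'}\in\End(P)\otimes\mathbb Q .
\]
Thus $\gamma(\cL)=1$. We first compute $\gamma(\cN)$.

By Lemma \ref{lem:psi}(i), the generic fiber of $a^\perp$ is a line over $\CC(S)$, on which $j\in\cK$ acts by $h^*j/j$. Choose a line bundle $N$ on $S$ whose direct image is a subsheaf of $a^\perp$ compatible with this structure. After twisting by $\alpha\in P$, the bundle $a^\perp$ contains the direct image of $N\otimes h^*\alpha\otimes\alpha^{-1}$, with a quotient of finite length. The determinant of this quotient is the line bundle on $P$ attached to a character of $\cK$ at finitely many points. It is therefore built from restrictions of the Poincar\'e bundle to slices $\{\mathrm{pt}\}\times P$, and it is numerically trivial. So \eqref{eq:N} shows that $\cN^2$ is numerically equivalent to $(1-h)^*\cL$. As $(1-h)^2=2(1-h)$, we find
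\[
\gamma(\cN)=1-h,\qquad\gamma(D)=\gamma(\cN\otimes\cL)=2-h .
\]
Thus $\gamma(D)$ is $1$ on $P^+$ and $3$ on $P^-$, and $D$ is ample on $P$.

Let $D'$ be a $J_3$-invariant divisor on $\cQ$ with $0<D'\leq D$. We must show that $D'=D$. The endomorphism $\gamma=\gamma(D')$ commutes with the monodromy. Since $\dim P^+\neq\dim P^-$, Lemma \ref{lem:prym} shows that $\gamma$ acts on $P^\pm$ by scalars $\gamma_\pm$. Both $D'$ and $D-D'$ are effective, so
\[
0\leq\gamma_+\leq1,\qquad0\leq\gamma_-\leq3 .
\]
The divisor $D'|_P$ descends to a divisor $D''$ on $P/J_3=\hat P$. Hence $\gamma=\lambda_{D''}\circ\lambda$ is a true endomorphism of $P$, and it kills $J_3$. So the $\gamma_\pm$ are integers. By Lemma \ref{lem:prym} again, $\gamma_-\equiv0\pmod3$ and $\gamma_+\equiv\gamma_-\pmod2$. This leaves only $(\gamma_+,\gamma_-)=(0,0)$ or $(1,3)$. By Lemma \ref{lem:horizontal}, the first case would give $D'=0$, and the second gives $D'=D$.
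\end{proof}

Let $Z\subset\fX\times\fM$ be the image of a sufficiently small dense open subset of $D$.

\begin{cor}\label{cor:nodes}
The substack $Z$ is non-empty of pure codimension $8$, and the divisor $\vartheta=0$ has nodes along it. At its points $E$ is stable. Every component of $Z$ dominates $\fX$. Either every component dominates $\fM$ or none does.
\end{cor}

\begin{proof}
By the proof of Lemma \ref{lem:tau}, $D$ is the pull-back of $\Theta_{\SL_6}$. The latter is singular wherever $h^0(R(-1))\geq2$. Since $D$ is reduced, $R$ has type I at its general points, and so $\cE$ has type II.

Take a smooth chart $U$ of $\fX\times\fM$ near such a point, with classifying map $z:U\to\CC^8$. By Lemma \ref{lem:tau}, the scheme $D$ is, over $U$, open in
\[
z^{-1}(0)\times\{n\in\CC^8\setminus0 \,:\, n\cdot n=0\}.
\]
It is generically smooth of dimension $\dim U-1$, because $\dim\cQ=\dim(\fX\times\fM)$. So the scheme $z^{-1}(0)$ is smooth of codimension $8$ at these points, and $z$ is a submersion there. As $\vartheta=\frac12z\cdot z$, we get the nodes.

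Stability follows from Lemmas \ref{lem:Q}(ii) and \ref{lem:horizontal}. The stack $\cQ\setminus D$ is open in a $\CC^*$-bundle over an open part of $\vartheta=0$, and $d_E\vartheta=\tau\phi\neq0$ there. So $\cQ\setminus D$ is smooth over $\fX$, and $\cQ$ dominates $\fX$. Being ample, $D$ meets every $P^+$-orbit in a general $\cQ_q$. Since $\xi$ is constant on these orbits, $D$ also dominates $\fX$. The assertions about components follow from the transitivity of $J_3$.
\end{proof}

\subsection{The hyperplane sections of $\cX$}

Let $I\subset\cX\times\fM$ be the incidence divisor. Its fibers over $\cX$ are members of $|\cL|$, so $I$ is reduced and irreducible. Hence for general $E$ the section $\cX_E$ of $\cX$ by the hyperplane $\Phi_3(E)$ is reduced. A point of this hyperplane is a section of $\cL$ vanishing at $E$. Taking its differential at $E$ defines a linear projection $d_E$ to $\PP(T^*_E\fM)$.

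\begin{prop}\label{prop:sections}
The map $\Psi$ is birational onto $\cX$. For general $E$, the projection $d_E$ maps $\cX_E$ birationally onto the complete intersection $\PP(\overline\cQ_E)$, and $\Phi_3$ is an immersion at $E$.
\end{prop}

\begin{proof}
We have just seen that $\cQ\setminus D$ is open in a $\CC^*$-bundle over an open part of $\vartheta=0$, and that it dominates $\fX$. Let $\xi$ be general, and let $E$ be a general point of the irreducible divisor $\Psi(\xi)$. By \eqref{eq:key}, $\phi$ is a conormal vector to this divisor at $E$. By Proposition \ref{prop:iso}, the pair $(E,\phi)$ determines $\xi$. So $\Psi$ is generically injective. An automorphism of $\xi$ preserves the line $\CC n$ and fixes $\phi\neq0$. Hence it fixes $n$, and it is trivial by the same proposition. Thus $\Psi$ is birational onto $\cX$.

It follows that $(\cQ\setminus D)/\CC^*$ is birational to $I$. Taking fibers over a general $E$ gives the second assertion. A reduced complete intersection of quadrics and cubics spans its ambient space, so $d_E$ is onto. This is the last assertion.
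\end{proof}

We now identify a dense open subset of $\fX$ with its image in $\cX$, and we regard $Z$ as a subvariety of $\cX\times\SU_C(3)$.

\subsection{End of the proof of the duality}

\begin{thm}\label{thm:duality}
Let $C$ be a hyperelliptic curve of genus $g\geq2$.
\begin{enumerate}[\rm(i)]
\item The map $\Psi$ is birational onto $\cX$, which has dimension $5g-3$ and contains $J^{g-1}$.
\item For general $\xi\in\cX$, the fiber $Z_\xi$ is non-empty of codimension $8$ in $\SU_C(3)$. The divisor $\Delta_\xi$ has nodes along it, and $\Phi_3(Z_\xi)$ spans $N_\xi\cX$.
\item If $g\geq3$, then for general $E$ the fiber $Z_E$ is non-empty of codimension $8$ in $\cX$. The divisor $\cX_E$ has nodes along it, and $Z_E$ spans $N_{\Phi_3(E)}\cM$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Lemma \ref{lem:X} and Propositions \ref{prop:jacobian} and \ref{prop:sections}.

\textbf{Proof of (iii).} Let $V=H^0(J^{g-1},3\Theta)$, the space of linear forms on $|3\Theta|^*$. Let $\hat T\subset V$ be the affine tangent space to $\cM$ at $\Phi_3(E)$. It has dimension $8g-7$, and it is spanned by $\vartheta(\cdot,E)$ and the derivatives $\partial_\zeta\vartheta(\cdot,E)$ for $\zeta\in T_E\fM$. We claim that
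\begin{equation}\label{eq:span}
\{s\in V \,:\, s|_{Z_E}=0\}=\hat T ,
\end{equation}
where for the moment $Z_E$ may be empty. The inclusion $\supset$ follows from \eqref{eq:key}.

Conversely, suppose that $s$ vanishes on $Z_E$. On the smooth variety $\cQ_E$, both $s$ and $\tau$ are sections of $\cN$. The zero divisor of $\tau$ is reduced, by Proposition \ref{prop:reduced}, and $s$ vanishes on it. So $s/\tau$ is a regular function on $\cQ_E$. It is homogeneous of degree $1$ in $\phi$, because $\tau$ is homogeneous of degree $-1$. By Lemma \ref{lem:Q}(iii) it extends to the normal cone $\overline\cQ_E$. Hence it is a linear form $\phi\mapsto\phi(\zeta)$, with $\zeta\in T_E\fM$. Then \eqref{eq:key} gives
\[
s=\tau\,\phi(\zeta)=\partial_\zeta\vartheta\qquad\text{on }\cQ_E .
\]
So $s-\partial_\zeta\vartheta$ vanishes on the reduced hyperplane section $\cX_E$, and it is a multiple of $\vartheta(\cdot,E)$. This proves \eqref{eq:span}.

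For $g\geq3$ we have $\dim V=3^g>8g-7$, so $Z_E$ cannot be empty. By Corollary \ref{cor:nodes}, every component of $Z$ dominates $\fM$. By generic smoothness of $Z\to\fM$, the map $z(\cdot,E)$ is a submersion at the general points of $Z_E$. So $\cX_E$ has nodes along $Z_E$. The assertion about the span is \eqref{eq:span}.

\textbf{Proof of (ii).} The assertions about the codimension and the nodes follow from Corollary \ref{cor:nodes} by generic smoothness of $Z\to\fX$. The map $\Phi_3$ is defined at the general points of $Z_\xi$: it is a morphism if $g=2$, and every component of $Z$ dominates $\fM$ if $g\geq3$. By \eqref{eq:key} we have $\Phi_3(Z_\xi)\subset N_\xi\cX$. If $g=2$, then $\cX$ is a hypersurface and $N_\xi\cX$ is a point, so we are done.

Let $g\geq3$, and suppose that $s\in H^0(\fM,\cL)$ vanishes on $Z_\xi$. As before, $s/\tau$ is a regular function of degree $1$ on $\cQ_\xi$, which is smooth and irreducible. It is constant on the $P^+$-orbits, since these are complete and connected. By Proposition \ref{prop:fibers}, it is therefore the pull-back of a rational function on the vector space $T^*_\xi\fX$. This function has no polar divisor, because the image of $\cQ_\xi$ contains the general point of every divisor. So it is a linear form $\psi\mapsto\psi(\zeta)$, with $\zeta\in T_\xi\fX$. By \eqref{eq:key}, the section $s-\partial_\zeta\vartheta(\xi,\cdot)$ vanishes on $\Delta_\xi$, so it is a multiple of $\vartheta(\xi,\cdot)$. Hence $s$ lies in the affine tangent space to $\cX$ at $\xi$.
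\end{proof}

The theorem lets us recover each variety from the hyperplane sections of the other.

\begin{cor}\label{cor:maximal}
Let $\xi\in\cX$ be general, and choose a general point on each component of $Z_\xi$. A point $\xi'\in|3\Theta|^*$ close to $\xi$ lies on $\cX$ if and only if $\Delta_{\xi'}$ is singular in codimension $8$ near each chosen point. For $g\geq3$, the same holds with the roles of $\cX$ and $\cM$ exchanged.
\end{cor}

\begin{proof}
By the Morse lemma with parameters, near a chosen point $\Delta_{\xi'}$ has equation $z\cdot z+r(\xi',w)=0$, where $w$ are coordinates on $Z_\xi$. It is singular in codimension $8$ exactly when $r(\xi',\cdot)=0$. These conditions define an analytic germ containing the smooth germ $(\cX,\xi)$. Its Zariski tangent space is given by the sections vanishing on $Z_\xi$. By the theorem this is the tangent space to $\cX$, so the two germs coincide. The other case is identical.
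\end{proof}

\section{The Geometry Around the Duality}

\subsection{Genus two: the Coble hypersurfaces}

\begin{cor}\label{cor:genus2}
If $g=2$, then $\cX$ is the Coble cubic $\mathcal C_3$, and it is dual to the Coble sextic $\mathcal C_6$.
\end{cor}

\begin{proof}
For general $E$, the projection $d_E$ is a linear isomorphism. By Proposition \ref{prop:sections}, it identifies the reduced hyperplane section $\cX_E$ with the cubic defined by
\[
\tr\phi^3\in H^0(\PP^1,\OO(3))\subset H^0(\omega_C^3).
\]
So $\cX$ is a cubic hypersurface.

Let $L\in J^1$ and $E\in\Delta_L$ be general. Let $u$ and $v$ span $H^0(E\otimes L)$ and $H^0(E^*\otimes\omega_C\otimes L^{-1})$. The conormal vector to $\Delta_L$ at $E$ is the traceless part $\phi$ of $u\otimes v$, and $\phi^2-\frac13v(u)\phi$ is scalar. So the derivative of $\tr\phi^3$ in any direction $\phi'$ is
\[
3\tr(\phi^2\phi')=v(u)\tr(\phi\phi')\in H^0(\omega_C)\cdot H^0(\omega_C^2)=H^0(\PP^1,\OO(3)).
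\]
Thus $\cX_E$ is singular at $L$. As $\Phi_3(E)$ is a general hyperplane through $L$, the cubic $\cX$ is singular along $J^1$. It is also $J_3$-invariant, so it is the Coble cubic \cite{Bea03}.

For general $\xi\in\mathcal C_3$, the divisor $\Delta_\xi$ is singular at a stable bundle $E$. This divisor is the double cover of the hyperplane $\xi$ branched along $\xi\cap\mathcal C_6$, and $\SU_C(3)$ is smooth at $E$. So $\mathcal C_6$ is smooth at $\Phi_3(E)$, with tangent hyperplane $\xi$. The sextic is irreducible, being smooth in codimension one. Its dual variety contains $\mathcal C_3$, hence equals it.
\end{proof}

\subsection{The limits of the duality}

A class $\eta\in H^1(C,T_C)$ defines a first-order deformation of $C$, and hence one of the stable locus $\SU^s$ and of $\cL$. The deformation is hyperelliptic exactly when $h^*\eta=\eta$. We say that an extension of $\Delta_\xi$ \emph{keeps its nodes} if it is a locally trivial deformation at the general points of $Z_\xi$.

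\begin{thm}\label{thm:rigid}
Let $g\geq3$ and let $\xi\in\cX$ be general. If $\Delta_\xi$ extends over the deformation $\eta$ and keeps its nodes, then $h^*\eta=\eta$.
\end{thm}

\begin{proof}
Trivialize the deformation of $(\SU^s,\cL)$ on an affine cover $(U_i)$, and let $\kappa=(\kappa_{ij})\in H^1(T_{\SU^s})$ be its Kodaira--Spencer class. The extended divisor has local equations $\vartheta(\xi,\cdot)+\varepsilon s_i$, with $s_i-s_j=d_E\vartheta(\kappa_{ij})$ on $\Delta_\xi$. By hypothesis each $s_i$ vanishes on $Z_\xi$. So $s_i/\tau$ is a regular function on the part of $\cQ_\xi$ over $U_i$, and
\[
s_i/\tau-s_j/\tau=\phi(\kappa_{ij}).
\]
Thus the class $\phi(\kappa)\in H^1(\OO)$ vanishes on the part of $\cQ_\xi$ where $E$ is stable.

Multiplication by $\eta$ defines a map $T^*\SU^s\to T\SU^s$, $\phi\mapsto\eta\phi$. By a theorem of Hitchin (\cite{Hit90}, see also \cite[\S4]{BBMP23}), $\kappa$ is a non-zero constant times the image of $c_1(\cL)\in H^1(T^*\SU^s)$ under this map. Let $\sigma=t\,dx/y$ be the tautological section of $p^*\omega_C$ on a general spectral curve $S$. The vector $\eta\phi$ is the image of the constant vector field $\eta\sigma\in H^1(S,\OO_S)$ on $\cQ_q$. So on the stable part of $\cQ_q$, the class $\phi(\kappa)$ is a non-zero constant times the restriction of $d\lambda(\eta\sigma)\in H^1(P,\OO_P)$.

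Restrict this class to a general $P^+$-orbit in $\cQ_\xi$. By Lemma \ref{lem:Q}(ii), the non-stable locus has codimension at least $2$ in this orbit, so restriction to the stable part is injective on $H^1(\OO)$. Hence $d\lambda(\eta\sigma)$ vanishes on $P^+$. This means that $\eta\sigma$ is tangent to $P^-$. Now $h^*\sigma=-\sigma$, and multiplication by $\sigma$ embeds $H^1(C,T_C)$ in $H^1(S,\OO_S)$. So $h^*\eta=\eta$.
\end{proof}

Finally, the local characterization of Corollary \ref{cor:maximal} is not a global one.

\begin{prop}\label{prop:secant}
If $g\geq3$, a general point of the secant variety of $J^{g-1}$ does not lie on $\cX$. If $g\geq6$, the corresponding divisor is nevertheless singular in codimension at most $8$ in $\SU^s$.
\end{prop}

\begin{proof}
Let $E$ be general. By Proposition \ref{prop:sections}, any one of the $g-2$ quadrics through $\overline\cQ_E$ pulls back to a non-zero quadratic form on the hyperplane $\Phi_3(E)$ which vanishes on $\cX_E$. This hyperplane cuts a reduced divisor on $J^{g-1}$, since it already does so when $E$ is a sum of three distinct line bundles. So this divisor spans the hyperplane. If all its chords lay in $\cX$, the quadratic form would be zero.

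Let $L_1,L_2\in J^{g-1}$. Every divisor in the pencil spanned by $\Delta_{L_1}$ and $\Delta_{L_2}$ is singular along the locus where $h^0(E\otimes L_i)\geq2$ for $i=1,2$. This locus contains $M\oplus M\oplus M^{-2}$ for any $M\in J$ such that both $M\otimes L_i$ are effective, so it is not empty. Being determinantal, it has codimension at most $4+4$ in $\fM$. For $g\geq6$ this is less than $2g-2$, so it meets the stable locus.
\end{proof}

We have not classified all the families of divisors in $|\cL|$ which are singular in codimension $8$. We have also proved only that $\Psi$ is birational, and not that $\cX$ is isomorphic to a moduli space of semi-stable octonion bundles.

\end{document}
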